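\documentclass[amssymb,amsmath]{revtex4}

\newcommand{\br}{{\bf r}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bff}{{\bf f}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{Quantum phase transition in space in a spin-1 condensate with long-range
interactions: exact profiles and the breakdown of Kibble-Zurek scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inhomogeneous quadratic Zeeman shift divides a ferromagnetic spin-1 condensate
into polar and magnetized parts. The Kibble-Zurek argument relates the width of the
region between them to the critical exponent $\nu$. We determine this region
rigorously for the mean-field ground state in up to three dimensions, with spin
exchange that is of contact type or decays as $r^{-d-\sigma}$. For a ramp
$|q-q_c|\simeq|x/\lambda|^\alpha$ with $0<\alpha<4$, the Kibble-Zurek law holds if and
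only if $\sigma>\alpha/2$. Below this threshold the distant magnetized bulk controls the
transition, and the width grows as $\lambda^{1-2\sigma/(3\alpha)}$. We find the
limiting profile and its prefactors in all regimes. In a pancake-shaped
cloud with the bias field along its normal, dipolar forces change the width for a
linear ramp from $\lambda^{1/3}$ to $\lambda^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

A phase transition is sharp only in a uniform system held in equilibrium. When the
control parameter $q$ varies in time, the singularity is rounded on a scale given by
the Kibble-Zurek mechanism (KZM) \cite{kz}. A similar rounding occurs when $q$ varies
in space and the two phases meet inside one sample \cite{platini,dorner,dz}. This
situation is common in trapped gases, and it offers a way to measure critical
exponents from a static image (see \cite{review} for a review).

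The spatial argument is short. Let the distance from the critical point be
$\varepsilon=|q-q_c|=|x/\lambda|^\alpha$, and let the healing length of the uniform
system be $\xi=\xi_0\varepsilon^{-\nu}$. The order parameter can follow $q$ only
where $\xi\ll|x|$. This condition fails within the distance
\begin{equation}
\hat x=\xi_0^{1/(1+\alpha\nu)}\lambda^{\alpha\nu/(1+\alpha\nu)} .
\label{kzm}
\end{equation}
Renormalization group arguments give the same exponent \cite{platini,tss}.

Damski and Zurek \cite{dz} applied (\ref{kzm}) to a linear ramp in a ferromagnetic
spin-1 condensate with contact interactions, where $\nu=1/2$. They obtained
$\hat x\propto\lambda^{1/3}$ on the polar side by linearization, and a fitted exponent
$0.31$ on the magnetized side. They argued, with numerical support, that the
magnetization at the critical point scales as $\lambda^{-1/3}$. They also proposed
that (\ref{kzm}) applies to every continuous quantum phase transition and can be used
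to measure $\nu$.

More is now known about local interactions. In Landau theory the profile in a linear
ramp is the Hastings-McLeod solution of the Painlev\'e II equation
\cite{hm,sinitsyn}, as it is at the edge of a trapped condensate \cite{dalfovo}. This
has been proved for scalar condensates in general traps \cite{karali} and for
two-component condensates in harmonic traps \cite{ans,gallo}. These theorems concern
differential equations. Spinor gases, however, also have magnetic dipolar
interactions, whose effects are observable in $^{87}$Rb \cite{vengalattore,ku}.
Long-range forces change $\nu$ \cite{fmn,maleev}, and in other settings their tails
are known to compete with critical scaling \cite{dantchev}. It is therefore not
evident that inserting the new $\nu$ into (\ref{kzm}) is enough.

In this paper we solve the slow spatial quench for the three-component mean-field
energy with contact or power-law spin exchange. The density is free to vary, the ramp
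may be nonlinear, and the critical surface may be curved. We find the exact condition
under which (\ref{kzm}) is valid, and the law that replaces it otherwise. The scalings
of \cite{dz} follow as a special case, with their constants. To our knowledge the
long-range profiles and the threshold for the failure of (\ref{kzm}) are new.

\section{Model}

We consider a spinor $\Psi=(\psi_1,\psi_0,\psi_{-1})^T$ in $d\le3$ dimensions, with
density $\rho=\Psi^\dag\Psi$ and magnetization $\bff=\Psi^\dag{\bf F}\Psi$. Let $c_0$ be
the spin-independent coupling and $\bar c$ the total strength of the ferromagnetic
coupling. For contact interactions $\bar c=|c_1|$, where $c_1<0$ is the usual
spin-dependent coupling. We fix the chemical potential $\mu$, so that $n=\mu/c_0$ is the
density of the polar phase. The units of density, energy per atom and length are $n$,
$n\bar c$ and $\xi_s=\hbar/\sqrt{2Mn\bar c}$, where $M$ is the atomic mass.
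Up to a constant, the grand-canonical energy is
\begin{equation}
{\cal E}[\Psi]=\int d\br\left[|\nabla\Psi|^2+\frac g2(\rho-1)^2
+q\,(|\psi_1|^2+|\psi_{-1}|^2)-\frac12\,\bff\cdot(J*\bff)\right].
\label{energy}
\end{equation}
Here $*$ is convolution and $q$ is the quadratic Zeeman shift, with critical value
$q_c=2$. A uniform linear Zeeman shift is removed in the rotating frame. We assume the
stability condition $g=c_0/\bar c>1$ and write
$$
\gamma=1-1/g .
$$

The exchange kernel has a contact part and a tail,
\begin{equation}
J=(1-K_0)\,\delta+K,\qquad K\ge0,\qquad K_0=\int K\,d\bz\le1,\qquad
K(\bz)\simeq\kappa|\bz|^{-d-\sigma}\quad(|\bz|\to\infty).
\label{kernel}
\end{equation}
The function $K$ is radial and $\kappa,\sigma>0$. The symbol $\simeq$ means that the
ratio tends to one. The contact model of \cite{dz} is $K=0$, to which we assign
$\sigma=\infty$.

The driving field is $q(\br)=Q(\br/\lambda)$, where $Q\ge0$ is a fixed, H\"older
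continuous, periodic function. The state $\Psi$ has the periods of $q$, and the
integral in (\ref{energy}) runs over one cell. We look at a point of the critical
surface, taken as the origin, and assume
\begin{equation}
Q(\by)-2=[1+o(1)]\;p(D(\by))\quad(\by\to0),\qquad p(t)={\rm sgn}(t)|t|^\alpha,
\qquad 0<\alpha<4 .
\label{ramp}
\end{equation}
Here $D$ is the signed distance to a $C^1$ surface through the origin, oriented so that
$D(\by)=y_1+o(|\by|)$. The linear ramp of \cite{dz} corresponds to a triangular wave
$Q(y_1)$, with $\alpha=1$ and $\lambda$ equal to their $\lambda_Q$.

A pancake-shaped dipolar cloud with the bias field along its normal has $d=2$ and
$\sigma=1$. Its energy differs from (\ref{energy}) by a term that contains only $f_z$.
Appendix \ref{appA} shows that this term does not affect the results when $Q$ stays
above a certain constant, about $0.42$ for $^{87}$Rb.

\section{Quench in a spin-1 condensate with long-range exchange}
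\label{sec3}

A ground state exists, because $g>1$ makes (\ref{energy}) coercive and $H^1$ embeds
compactly in $L^4$ for $d\le3$. We first reduce it to two real functions, in the spirit
of the mass redistribution method of \cite{lin}. In the Cartesian basis every spinor can
be written as $e^{i\chi}(a\,{\bf u}+ib\,{\bf v})$, with orthonormal real vectors
${\bf u},{\bf v}$ and $a\ge b\ge0$. Then
$$
\rho=a^2+b^2,\qquad \bff=2ab\;{\bf u}\times{\bf v},\qquad f\equiv|\bff|=2ab .
$$
The numbers $a,b$ are the singular values of the real $3\times2$ matrix
$({\rm Re}\,\Psi,{\rm Im}\,\Psi)$. Singular values are 1-Lipschitz in the Euclidean norm
\cite{mirsky}. Moreover
$|\psi_0|^2=a^2u_z^2+b^2v_z^2\le a^2[1-({\bf u}\times{\bf v})_z^2]$ and $2b^2\le\rho$. Hence
\begin{equation}
|\nabla\Psi|^2\ge|\nabla a|^2+|\nabla b|^2,\qquad
|\psi_1|^2+|\psi_{-1}|^2\ge b^2+\frac{f_z^2}{2\rho}.
\label{reduce}
\end{equation}
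The spinor $(\psi_1,\psi_0,\psi_{-1})=(b/\sqrt2,a,b/\sqrt2)$ has the same $\rho$ and $f$, and its
energy is lower by at least $\int qf_z^2/(2\rho)$. It follows that in every ground state
$f_z=0$ wherever $q>0$, as was observed numerically in \cite{dz}. It also follows that
$(a,b)$ minimizes
\begin{equation}
E[a,b]=\int d\br\left[|\nabla a|^2+|\nabla b|^2+\frac12f\cL f+W\right],\qquad
W=\frac g2(\rho-1)^2-2a^2b^2+qb^2,
\label{E2}
\end{equation}
over all real pairs. Here $\cL f=f-J*f$, and $\cL$ is a nonnegative operator. With $h=J*f$, the
Euler-Lagrange equations are
\begin{equation}
-\nabla^2a+g(\rho-1)a=bh,\qquad -\nabla^2b+[g(\rho-1)+q]\,b=ah .
\label{EL}
\end{equation}

Minimizing $W$ alone gives the local homogeneous approximation (LHA). Its
magnetization is $f_0(\br/\lambda)$, where $f_0=0$ for $Q\ge2$ and
\begin{equation}
f_0^2=\left(\frac{g-Q/2}{g-1}\right)^2-\frac{Q^2}{4}\quad\mbox{for }Q<2,
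\qquad\mbox{so that}\quad \gamma f_0^2\simeq2-Q\quad(Q\to2^-).
\label{lha}
\end{equation}
The healing length obeys $A(1/\xi)=\varepsilon$, where
\begin{equation}
A(k)=k^2+2\int K(\bz)\,(1-\cos kz_1)\,d\bz .
\label{symbol}
\end{equation}
This gives (Appendix \ref{appA})
$$
\nu=1/s,\qquad s=\min(\sigma,2),
$$
with a logarithmic correction at $\sigma=2$.

A rough estimate indicates where (\ref{kzm}) may fail. The magnetization at a distance
$R$ from the origin is of order $(R/\lambda)^{\alpha/2}$. The spins at distances of order $R$
therefore exert a field of order $R^{-\sigma}(R/\lambda)^{\alpha/2}$ at the origin. For
$\sigma>\alpha/2$ the nearest spins dominate, as the KZM implicitly assumes. For
$\sigma<\alpha/2$ the spins at $R\sim\lambda$ dominate. They act as an external
symmetry-breaking field, whose strength will turn out to be
\begin{equation}
\eta=\begin{cases}
\displaystyle 2\kappa\sqrt\gamma\;\lambda^{-\sigma}\int_{\mathbb R^d}
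\frac{f_0(\by)}{|\by|^{d+\sigma}}\,d\by, & \sigma<\alpha/2,\\[3mm]
\displaystyle \frac23\,\kappa S\,\lambda^{-\sigma}\ln\lambda, & \sigma=\alpha/2,
\end{cases}
\qquad S=\int_{|{\bf e}|=1}\max(-e_1,0)^\sigma\,d{\bf e}.
\label{eta}
\end{equation}
In one dimension $S=1$. Our main result, proved in Appendix \ref{appB}, is the following.

\medskip\noindent
{\bf Theorem.} {\it Assume $g>1$, (\ref{kernel}) and (\ref{ramp}). As $\lambda\to\infty$,
the magnetization of any ground state satisfies
\begin{equation}
f(\hat x\,\by)=\frac{1}{\sqrt\gamma}\left(\frac{\hat x}{\lambda}\right)^{\alpha/2}
\left[\,U(y_1)+o(1)\,\right]
\label{main}
\end{equation}
uniformly for bounded $\by$. The length $\hat x$ and the profile $U>0$ are as follows.

(i) If $\sigma>\alpha/2$, then $\hat x$ is the Kibble-Zurek length, defined by
$A(1/\hat x)=(\hat x/\lambda)^\alpha$. The profile is the unique positive solution of
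\begin{equation}
\left(-\frac{d^2}{dy^2}\right)^{s/2}U+p(y)\,U+U^3=0
\label{layer}
\end{equation}
that grows no faster than $|y|^{\alpha/2}$. It satisfies $U\simeq|y|^{\alpha/2}$ as
$y\to-\infty$. If $\sigma<2$, its tail on the polar side is
\begin{equation}
U(y)\simeq\frac{\sin(\pi\sigma/2)}{\pi}\,
\Gamma\!\left(1+\frac\alpha2\right)\Gamma\!\left(\sigma-\frac\alpha2\right)y^{-\sigma-\alpha/2}
\qquad(y\to+\infty).
\label{tail}
\end{equation}

(ii) If $\sigma\le\alpha/2$, then $\hat x=\lambda\,\eta^{2/(3\alpha)}$, and $U$ is the positive
root of
\begin{equation}
p(y)\,U+U^3=1 .
\label{cubic}
\end{equation}

(iii) In both cases the LHA is recovered outside the crossover region:
$f(\br)=f_0(\br/\lambda)+o(|\br/\lambda|^{\alpha/2})$ whenever $|\br|/\hat x\to\infty$ and
$|\br|/\lambda\to0$.}
\medskip

For a linear ramp, the width and the critical magnetization $f^{\rm crit}=f(0)$ scale as
follows:
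\begin{center}
\begin{tabular}{c|c|c|c}
range of exchange & $\hat x$ & $f^{\rm crit}$ & \ KZM valid \\ \hline
contact, or $\sigma>2$ & $\lambda^{1/3}$ & $\lambda^{-1/3}$ & yes\\
$\sigma=2$ & $(\lambda\ln\lambda)^{1/3}$ & \ $\lambda^{-1/3}(\ln\lambda)^{1/6}$ \ & yes\\
$1/2<\sigma<2$ & $\lambda^{1/(1+\sigma)}$ & $\lambda^{-\sigma/(2+2\sigma)}$ & yes\\
$\sigma=1/2$ & \ $(\lambda\ln\lambda)^{2/3}$ \ & $\lambda^{-1/6}(\ln\lambda)^{1/3}$ & no\\
$0<\sigma<1/2$ & $\lambda^{1-2\sigma/3}$ & $\lambda^{-\sigma/3}$ & no
\end{tabular}
\end{center}

We begin the discussion with contact interactions and $\alpha=1$, restoring physical
units. Equation (\ref{layer}) gives $U=\sqrt2\,u_{\rm HM}$, where $u_{\rm HM}$ is the
Hastings-McLeod function. It obeys $u_{\rm HM}\simeq{\rm Ai}$ at $+\infty$ \cite{hm}, and
$u_{\rm HM}(0)=0.36706\ldots$ (see, e.g., \cite{dunne}). Thus
\begin{equation}
\hat x=(\xi_s^2\lambda)^{1/3},\qquad
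\frac{f^{\rm crit}}{n}\simeq\frac{0.5191\ldots}{\sqrt{1-|c_1|/c_0}}
\left(\frac{\xi_s}{\lambda}\right)^{1/3}.
\label{contact}
\end{equation}
This is the Painlev\'e layer expected from \cite{sinitsyn,ans,gallo}. It establishes the
exponent $1/3$ on both sides of the transition, and it fixes the amplitude of the Airy
tail left undetermined in \cite{dz}.

Next we include dipolar forces in a pancake of thickness $\ell_z$. Here
$A(k)\simeq\sqrt{2\pi}K_0\ell_zk$, so $\nu=1$. For a linear ramp part (i) gives
\begin{equation}
\hat x\simeq\left(\sqrt{2\pi}\,K_0\,\ell_z\lambda\right)^{1/2},\qquad
\frac{f^{\rm crit}}{n}\simeq\frac{U(0)}{\sqrt\gamma}
\left(\frac{\sqrt{2\pi}\,K_0\,\ell_z}{\lambda}\right)^{1/4},\qquad
U(y)\simeq\frac{1}{2y^{3/2}}\quad(y\to+\infty).
\label{pancake}
\end{equation}
The width no longer involves $\xi_s$, and a power law replaces the Airy tail. For
$^{87}$Rb one has $K_0\approx0.41$, so $\hat x\approx\sqrt{\ell_z\lambda}$. The dipolar term
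in $A(k)$ exceeds the kinetic term on all lengths beyond about $\xi_s^2/\ell_z$. When
$\ell_z$ is comparable to $\xi_s$, there is thus no wide range of slow ramps in which the
exponent $1/3$ applies. In this geometry, a measured departure from $1/3$ is not by
itself evidence of physics beyond mean field.

Finally we turn to part (ii). The transition of the uniform system is still continuous
and its healing length still diverges, with $\nu=1/\sigma$. Nevertheless the ratio of the
true width to (\ref{kzm}) tends to infinity. Indeed,
$$
1-\frac{2\sigma}{3\alpha}-\frac{\alpha}{\alpha+\sigma}
=\frac{\sigma(\alpha-2\sigma)}{3\alpha(\alpha+\sigma)}>0\qquad(\sigma<\alpha/2),
$$
and at $\sigma=\alpha/2$ the ratio grows as a power of $\ln\lambda$. For a linear ramp
with $\sigma<1/2$, inverting (\ref{kzm}) would return the exponent $3/(2\sigma)-1$ in place of
$\nu=1/\sigma$. The prefactor then also depends, through (\ref{eta}), on the field far from
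the critical surface. Dipolar forces suffice to reach this regime when the ramp is
nonlinear. For a cubic ramp in a pancake, (\ref{kzm}) predicts
$\hat x\propto\lambda^{3/4}$ and $f^{\rm crit}\propto\lambda^{-3/8}$. The ground state has
$\hat x\propto\lambda^{7/9}$ and $f^{\rm crit}\propto\lambda^{-1/3}$.

\section{Summary}

We have determined the crossover region of a slow spatial quench in a ferromagnetic
spin-1 condensate, for contact exchange and for every power-law tail $r^{-d-\sigma}$.
The Kibble-Zurek length is the correct scale exactly when $\sigma>\alpha/2$, and the
profile then solves (\ref{layer}). Otherwise the field of the magnetized bulk rounds the
transition over a larger distance, and the profile is the root of the cubic
(\ref{cubic}). A spatial quench therefore measures $\nu$ through (\ref{kzm}) only if the interactions decay fast
enough for the chosen ramp. Dipolar pancakes in a linear ramp meet this condition, with
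$\nu=1$. These statements are rigorous for the mean-field energy. Quantum and thermal
fluctuations are not included.

\appendix

\section{Healing length and the dipolar kernel}
\label{appA}

Linearizing (\ref{EL}) about $a=1$, $b=0$ gives $(-\nabla^2+2\cL+q-2)f=0$. The operator
$-\nabla^2+2\cL$ has the symbol (\ref{symbol}). The static response of the polar phase is
therefore proportional to $1/[A(k)+\varepsilon]$, and its length scale obeys
$A(1/\xi)=\varepsilon$. From (\ref{kernel}), as $k\to0$,
\begin{equation}
A(k)\simeq\begin{cases}
2\kappa k^\sigma\int(1-\cos z_1)|\bz|^{-d-\sigma}d\bz, & \sigma<2,\\
\kappa\,d^{-1}|\mathbb S^{d-1}|\;k^2\ln(1/k), & \sigma=2,\\
k^2\left(1+\int Kz_1^2\,d\bz\right), & \sigma>2 .
\end{cases}
\label{Aasym}
\end{equation}
Hence $\nu=1/s$. If the equation for $\xi$ or for $\hat x$ has several roots,
(\ref{Aasym}) shows that they are asymptotically equal, and any of them may be used.

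Now consider a cloud frozen in a density profile proportional to $e^{-z^2/\ell_z^2}$ along
the bias field. Averaged over the Larmor precession, the dipolar energy in momentum space is
\cite{ku}
$$
\frac{c_d}{2}\left(\frac{3k_z^2}{k^2+k_z^2}-1\right)
\left(|f_z|^2-\frac12|\bff_\perp|^2\right),\qquad c_d=\frac{\mu_0(g_F\mu_B)^2}{3},
$$
where $k$ is the in-plane momentum. Integration over the profile amounts to an average
$\langle\cdots\rangle$ over $k_z$ with weight
$(\ell_z/\sqrt{2\pi})\,e^{-k_z^2\ell_z^2/2}$, up to a factor common to all couplings. Define
$$
\bar c=|c_1|+c_d,\qquad K_0=\frac{3c_d}{2\bar c},\qquad
\hat K(k)=K_0\left\langle\frac{k_z^2}{k^2+k_z^2}\right\rangle ,
$$
and suppose that $K_0\le1$. The sum of the contact and dipolar spin energies is then
$$
-\frac{\bar c}{2}\left[(1-K_0+\hat K)\,|\bff_\perp|^2+(1-2\hat K)\,|f_z|^2\right].
$$
In position space $K$ is an average of two-dimensional Yukawa kernels, so it is positive,
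and its integral is $K_0$. The substitution $k_z\to k_z/r$ in this average gives
$K(r)\simeq K_0\ell_z/(2\sqrt{2\pi}\,r^3)$. Thus (\ref{kernel}) holds with $d=2$ and
$\sigma=1$, and $A(k)\simeq\sqrt{2\pi}K_0\ell_zk$.

Since $\hat K\ge0$, the full energy satisfies
$$
{\cal E}_{\rm dip}={\cal E}+\frac12\int f_z\,(3K*f_z-K_0f_z)\,d\br
\ \ge\ {\cal E}-\frac{K_0}{2}\int f_z^2\,d\br .
$$
The exchange field in its Euler-Lagrange equation has modulus at most
$(1+2K_0)\max\rho$. At a maximum of $\rho$ that equation therefore gives
$g(\rho-1)\le(1+2K_0)\rho$. Assume
\begin{equation}
g>1+2K_0,\qquad \min Q>\frac{gK_0}{g-1-2K_0}.
\label{dipcond}
\end{equation}
Then $q>K_0\rho$ everywhere in a ground state, and (\ref{reduce}) yields
${\cal E}_{\rm dip}[\Psi]\ge E[a,b]+\int(q/\rho-K_0)f_z^2/2$. The value $E[a,b]$ is
attained by a spinor with $f_z=0$. Hence the ground state has $f_z=0$ and $(a,b)$
minimizes (\ref{E2}). This is all that Appendix \ref{appB} uses, so the Theorem holds for
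the dipolar pancake under (\ref{dipcond}). The $^{87}$Rb scattering lengths used in
\cite{dz} give $c_d\approx0.38|c_1|$, $K_0\approx0.41$ and $g\approx157$, and
(\ref{dipcond}) holds if $\min Q>0.42$.

\section{Details of the proof}
\label{appB}

We magnify the ground state around suitable points and classify the possible limits.
The a priori bound is obtained by the blow-up method of Gidas and Spruck \cite{gs}.
Positive constants $C,c$ do not depend on $\lambda$. Limits are taken as $\lambda\to\infty$,
along subsequences when necessary. We write
$$
\hat m=(\hat x/\lambda)^{\alpha/2},\qquad \cA=(-\nabla^2)^{s/2}.
$$
In both cases of the Theorem $1\ll\hat x\ll\lambda$. In case (ii), $\hat m^3=\eta$.

We use the standard interior estimates for $\cA$ (for $s<2$ see \cite{regularity}).
Let $U$ be locally bounded, with $\int|U|(1+|\by|)^{-d-s}d\by<\infty$ if $s<2$. A local
bound on $\cA U$ then gives a local H\"older bound on $U$. A local H\"older bound on
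$\cA U$ gives a local $C^{s+\epsilon}$ bound on $U$. In particular, the limiting equations
below hold pointwise. The same estimates allow us to treat a finite supremum as attained,
by translating a maximizing sequence to a bounded region and passing to the limit.
Elliptic regularity also makes the solutions of (\ref{EL}) twice differentiable.

\subsection{Preliminary bounds}

\noindent{\bf Lemma 1.} {\it (a) $\rho\le1/\gamma$ and $a\ge1/\sqrt2$.
(b) $f(\lambda\by)\to f_0(\by)$ in the mean over a cell, and $b>0$ for large $\lambda$.
(c) If $q(\br_\lambda)\to2$, then $f(\br_\lambda)\to0$.}

\medskip\noindent{\it Proof.} (a) Equations (\ref{EL}) give
\begin{equation}
\tfrac12\nabla^2\rho\ge g(\rho-1)\rho+qb^2-2abh .
\label{rho}
\end{equation}
At a maximum of $\rho$ we have $2abh\le\rho^2$, so $g(\rho-1)\le\rho$. The minimizer is not zero, so
$a>0$ by the strong maximum principle. At a minimum of $a$, the first equation in
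(\ref{EL}) gives $\rho\ge1$, and $2a^2\ge\rho$.

(b) Take as a trial state a fixed smooth approximation of the LHA, evaluated at
$\br/\lambda$. Its gradient and nonlocal energies per unit volume tend to zero. These
energies are nonnegative for every state, so the mean of $W-\min W$ tends to zero in the
ground state. For $g>1$, $W$ is a strictly convex quadratic function of $(a^2,b^2)$. This
gives convergence in the mean. In particular $b\not\equiv0$, and the strong maximum
principle gives $b>0$.

(c) Translates by $\br_\lambda$ converge locally to a bounded solution of (\ref{EL}) on
$\mathbb R^d$ with $q=2$. Let $\bar f$ be the supremum of its magnetization, so that
$0\le h\le\bar f$. Put $e=\sqrt{1+\bar f^2}-1$. Since $2b^2-2abh\ge-e\rho$, inequality
(\ref{rho}) gives $\rho\le1+e/g$. The ratio $w=b/a\le1$ obeys
$$
-a^{-2}\nabla\cdot(a^2\nabla w)+2w=(1-w^2)h .
$$
At its supremum $2w\le(1-w^2)\bar f$. Hence $2w/(1+w^2)\le\bar f/(1+e)$ everywhere. Because
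$f=2\rho w/(1+w^2)$, we find $\bar f\le\bar f\,(1+e/g)/(1+e)$. As $g>1$, this forces
$\bar f=0$. $\square$

\subsection{The limiting equation}

Introduce the weight
$$
\omega(\bz)=1+\left[\min(|\bz|,\lambda)/\hat x\right]^{\alpha/2},\qquad
\omega(\bz+\bz')\le C\omega(\bz)\omega(\bz').
$$
Given amplitudes $m\to0$ with $m\ge\hat m$, define $\ell\to\infty$ by $A(1/\ell)=m^2$. By
(\ref{Aasym}), $\ell^{-\sigma}\le Cm^2$ and $\ell\le C\hat x$. Moreover,
\begin{equation}
\ell/\hat x\to0\quad\mbox{in case (ii), and whenever }m/\hat m\to\infty .
\label{short}
\end{equation}
In case (ii) this follows from
$(\hat x/\ell)^\sigma\ge c\,\hat m^2\hat x^\sigma=c\,\eta\lambda^\sigma\hat m^{2\sigma/\alpha-1}\to\infty$.
Integrating the tail of $K$, we obtain for $R\ge1$
\begin{equation}
\frac1{m^2}\int_{|\bz|>R\ell}K\omega\,d\bz\le
\begin{cases}
CR^{\alpha/2-\sigma} & \mbox{in case (i)},\\
C\,(R^{-\sigma}+\hat m^2/m^2) & \mbox{in case (ii)}.
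\end{cases}
\label{far}
\end{equation}
The second line uses $\int_{|\bz|>\ell}K\min(|\bz|/\lambda,1)^{\alpha/2}d\bz\le C\eta$.

\medskip\noindent{\bf Lemma 2.} {\it Suppose that points $\br_\lambda$ and amplitudes $m$ as
above satisfy
\begin{equation}
f(\br_\lambda+\bz)+|q(\br_\lambda+\bz)-2|^{1/2}\le Cm\,\omega(\bz)\quad\mbox{for all }\bz ,
\label{hyp}
\end{equation}
and that $[q(\br_\lambda+\ell\by)-2]/m^2\to P(\by)$ locally uniformly. Then along a
subsequence $u(\by)=\sqrt\gamma f(\br_\lambda+\ell\by)/m$ converges locally uniformly to a
function $U\ge0$ with
\begin{equation}
\cA U+PU+U^3=H,\qquad
H=\lim_{R\to\infty}\lim_{\lambda\to\infty}\frac{2\sqrt\gamma}{m^3}
\int_{|\bz|>R\ell}K(\bz)f(\br_\lambda+\bz)\,d\bz .
\label{limit}
\end{equation}
For every smooth $\zeta$ of compact support,
\begin{equation}
\int\left[\zeta\cA\zeta+(P+U^2)\zeta^2\right]d\by\ge0 .
\label{stable}
\end{equation}
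The constant $H$ vanishes in case (i), and whenever $m/\hat m\to\infty$. The function $U$ is
bounded if $\ell/\hat x\to0$.}

\medskip\noindent{\it Proof.} The last two statements follow from (\ref{far}) and
(\ref{hyp}). We prove the rest in four steps, measuring positions from $\br_\lambda$.

{\it Step 1: bounds.} By (\ref{far}), $\int J\omega\le C$. Hence $b+h\le Cm\omega$. The first
equation in (\ref{EL}) can be written as
\begin{equation}
-\nabla^2(a-1)+ga(a+1)(a-1)=bh-gab^2 .
\label{aeq}
\end{equation}
Here $ga(a+1)\ge1$ by Lemma 1(a), so $|a-1|\le(1-\nabla^2)^{-1}|bh-gab^2|$. The kernel of
$(1-\nabla^2)^{-1}$ decays exponentially. Together with gradient estimates on unit balls, this gives
$$
|a-1|+|\nabla a|+|\rho-1|\le Cm^2\omega^2,\qquad |\nabla b|\le Cm\omega .
$$
Equations (\ref{EL}) also imply the exact identity
\begin{equation}
(-\nabla^2+2\cL)f=-(q-2)f-2(g-1)(\rho-1)f-2(\rho-1)\cL f-4\nabla a\cdot\nabla b .
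\label{feq}
\end{equation}
Its right side is bounded by $Cm^3\omega^3$. Let $\cA_\lambda$ be the operator
$m^{-2}(-\nabla^2+2\cL)$ written in the variable $\by$. Then $u$ and $\cA_\lambda u$ are bounded by
$C(1+|\by|)^{3\alpha/2}$.

{\it Step 2: compactness.} The symbol of $\cA_\lambda$ is $A(k/\ell)/A(1/\ell)$. By
(\ref{Aasym}) and $k^2\le A(k)\le k^2+4$, it tends to $k^s$ and lies between $ck^{s/2}-C$ and
$C(1+k^2)$. Let $\cA^0_\lambda$ be the same operator with $K$ restricted to $|\bz|<\ell$. By
(\ref{far}), its symbol obeys a lower bound of the same form, and $\cA_\lambda^0u$ obeys the same
polynomial bound as $\cA_\lambda u$.

The kernel $G_t$ of $e^{-t\cA^0_\lambda}$ is the probability density of a symmetric L\'evy
process with jumps of length at most one. Its variance is
$2tm^{-2}\ell^{-2}(d+\int_{|\bz|<\ell}K|\bz|^2d\bz)$, which is at most $Ct$ by the definition of $\ell$.
Hence $\int e^{|\by|}G_t\,d\by\le C$ for $t\le1$. The lower bound on the symbol gives
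$\|\nabla G_t\|_2\le C(t)$. Now write
$$
u=G_t*u+\int_0^tG_\tau*\cA^0_\lambda u\;d\tau .
$$
On bounded sets the second term is $O(t)$. For fixed $t$ the first term is equicontinuous
in $\by$, uniformly in $\lambda$. Indeed, the part of $u$ inside a large ball contributes a function with bounded
gradient, by the Cauchy-Schwarz inequality, and the part outside contributes little, by
the exponential moment. The functions $u$ are therefore equicontinuous on bounded sets,
and a subsequence converges to some $U\ge0$.

{\it Step 3: the equation.} Put $F=U/\sqrt\gamma$. Since $\int_{|\bz|>\epsilon\ell}K\omega\to0$ for
every $\epsilon>0$, we have $h/m\to F$, $b/m\to F/2$ and $\cL f=o(m)$, locally uniformly in
$\by$. Consider (\ref{aeq}) on the unit scale around points $\ell\by_\lambda$ with
$\by_\lambda\to\by$. Every local $C^1$ limit $v$ of $(a-1)/m^2$ is a bounded solution of
$$
-\nabla^2v+2gv=(1/2-g/4)\,F(\by)^2 .
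$$
The right side is constant, and hence so is $v$. Thus, locally uniformly in $\by$,
\begin{equation}
\frac{a-1}{m^2}\to\left(\frac1{4g}-\frac18\right)F^2,\qquad
\frac{\rho-1}{m^2}\to\frac{F^2}{2g},\qquad \nabla a=o(m^2).
\label{slaved}
\end{equation}
Inserting this in (\ref{feq}) gives $\cA_\lambda u\to-PU-\gamma F^2U=-PU-U^3$.

On the other hand, $\int\zeta\cA_\lambda u=\int u\cA_\lambda\zeta$ for a test function
$\zeta$. The convergence of the symbols gives $\cA_\lambda\zeta\to\cA\zeta$ uniformly, so the
region $|\by|<R$ contributes $\int_{|\by|<R}U\cA\zeta$ in the limit. For $|\by|>R$ and $R$ large,
$$
\cA_\lambda\zeta(\by)=-\frac{2\ell^d}{m^2}\int K(\ell\by-\ell\by')\zeta(\by')\,d\by'
=-\frac{2\ell^d}{m^2}K(\ell\by)\left[\int\zeta+O(1/R)+o(1)\right].
$$
As $\lambda\to\infty$ and then $R\to\infty$, this region contributes $-H\int\zeta$. This proves
(\ref{limit}).

{\it Step 4: stability.} Let $\phi$ have compact support. Multiply the second equation in
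(\ref{EL}) by $\phi^2/b$ and integrate. Use
$\nabla b\cdot\nabla(\phi^2/b)\le|\nabla\phi|^2$ and, for values at two points,
$\phi^2b'/b+\phi'^2b/b'\ge2\phi\phi'$. The result is
$$
\int\left\{|\nabla\phi|^2+[g(\rho-1)+q]\phi^2-2a\phi\;J*(a\phi)\right\}d\br\ge0 .
$$
Take $\phi=\zeta(\bz/\ell)/a$ and divide by $m^2\ell^d$. By (\ref{slaved}),
$\{[g(\rho-1)+q]/a^2-2\}/m^2\to P+\gamma F^2$, and (\ref{stable}) follows. $\square$

\subsection{Classification of the limits}

\noindent{\bf Lemma 3.} {\it (a) Let $P$ and $H\ge0$ be constants. A bounded solution
$U\ge0$ of (\ref{limit}) that satisfies (\ref{stable}) equals the largest real root of
$PU+U^3=H$.

(b) Let $P=p(y_1)$, $H=0$ and $\sigma>\alpha/2$. There is at most one positive solution on
$\mathbb R^d$ with $U\le C(1+|y_1|)^{\alpha/2}$.}

\medskip\noindent{\it Proof.} By the strong maximum principle, a nonnegative solution is
either positive or identically zero. A positive solution satisfies, for all $\by$ and $R$,
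\begin{equation}
U(\by)^2\ge-\max_{|\by'-\by|\le2R}P(\by')-\mu_1R^{-s},
\label{ball}
\end{equation}
where $\mu_1$ is the lowest Dirichlet eigenvalue of $\cA$ in the unit ball. To see this, let
$\varphi$ be the lowest eigenfunction in a ball of radius $R$, extended by zero and
placed so that its maximum, equal to 1, lies at $\by$. Let $t=\min U/\varphi$ be attained at
$\by_*$. Then $U(\by_*)\le t\le U(\by)$ and $\cA(U-t\varphi)(\by_*)\le0$. With (\ref{limit}),
the last inequality gives $P+U^2\ge-\mu_1R^{-s}$ at $\by_*$, which implies (\ref{ball}).

(a) At the supremum $PU+U^3\le H$, so $U$ does not exceed the largest root. At the infimum
$PU+U^3\ge H$. This settles every case except $H=0$, $P<0$. In that case (\ref{stable})
excludes $U\equiv0$, and (\ref{ball}) with $R\to\infty$ gives $U^2\ge-P$.

(b) Let $U$ and $V$ be two such solutions. By (\ref{ball}), $V^2\ge|y_1|^\alpha/2$ for large
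negative $y_1$. Furthermore, $V$ has a positive lower bound on every slab $|y_1|\le L$.
Otherwise translates along the slab would converge to a nonzero nonnegative solution with
a zero.

Choose $\beta>\alpha/2$, with $\beta<s$ if $s<2$. The function $Z=(1+y_1^2)^{\beta/2}$
satisfies $|\cA Z|\le C_1Z$. For $\epsilon>0$ let $t=\sup(U-\epsilon Z)/V$. This number is
finite, since $U<\epsilon Z$ outside a slab. Suppose $t>1$. After translation along the slab we may
assume that the supremum is attained. At that point $U=tV+\epsilon Z$ and
$\cA(U-tV-\epsilon Z)\ge0$. The two equations then give
$$
(t^3-t)V^3+\epsilon\,(P+3V^2-C_1)\,Z\le0 .
$$
The second bracket is positive outside a slab that does not depend on $\epsilon$. The
point therefore lies in that slab, and $t\le1+C\epsilon$. Letting $\epsilon\to0$ yields
$U\le V$. Exchanging the two solutions completes the proof. $\square$

\subsection{Proof of the Theorem}

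{\it A priori bound.} Let $\Sigma$ be a small closed piece of the critical surface around
the origin, repeated periodically, and put
$$
\Phi(\br)=\hat m+{\rm dist}(\br/\lambda,\Sigma)^{\alpha/2}.
$$
Then $|q-2|\le C\Phi^2$ by (\ref{ramp}), and $\Phi(\br+\bz)\le C\Phi(\br)\omega(\bz)$. We claim
that
\begin{equation}
f\le C\,\Phi .
\label{apriori}
\end{equation}
Suppose instead that $\Lambda=\max f/\Phi\to\infty$, with the maximum at $\br_\lambda$. Since
$f$ is bounded, $\Phi(\br_\lambda)\to0$, and so $q(\br_\lambda)\to2$. By Lemma 1(c),
$m=f(\br_\lambda)\to0$. Also $m\ge\Lambda\hat m$, and
$\Phi(\br_\lambda+\bz)\le Cm\,\omega(\bz)/\Lambda$. Thus Lemma 2 applies with $P=0$ and $H=0$. It
gives a bounded solution with $U(0)=\sqrt\gamma>0$, which contradicts Lemma 3(a). This proves
(\ref{apriori}), which in turn supplies the hypothesis (\ref{hyp}) in each application
below.

\medskip
{\it Part (iii).} Let $\hat x\ll|\br_\lambda|\ll\lambda$, and take
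$m=|\br_\lambda/\lambda|^{\alpha/2}\gg\hat m$. By (\ref{short}), $\ell\ll|\br_\lambda|$. By
(\ref{ramp}), $P$ is then the constant $\lim[q(\br_\lambda)-2]/m^2$, along any subsequence where this limit
exists. Also $H=0$. Lemmas 2 and 3(a) give
$\sqrt\gamma f(\br_\lambda)/m\to\sqrt{\max(-P,0)}$. By (\ref{lha}),
$\sqrt\gamma f_0(\br_\lambda/\lambda)/m$ has the same limit.

\medskip
{\it Part (i).} Take $\br_\lambda=0$, $m=\hat m$ and $\ell=\hat x$. Then $P=p(y_1)$ and $H=0$.
By (\ref{apriori}), every limit obeys $U\le C(1+|y_1|)^{\alpha/2}$. Since $p\to-\infty$ on the
magnetized side, (\ref{stable}) excludes $U\equiv0$. By Lemma 3(b) all subsequences have
the same limit. This limit coincides with its translates along the critical plane, so it
depends on $y_1$ only. This proves (\ref{main}) and (\ref{layer}), including existence and
uniqueness. Part (iii) and a diagonal argument give $U\simeq|y|^{\alpha/2}$ at $-\infty$ and
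$U=o(y^{\alpha/2})$ at $+\infty$.

It remains to prove (\ref{tail}). For $\sigma<2$ the one-dimensional operator is
$$
\cA v(y)=c_\sigma\,{\rm P.V.}\!\int\frac{v(y)-v(y')}{|y-y'|^{1+\sigma}}\,dy',\qquad
c_\sigma=\frac{\Gamma(1+\sigma)\sin(\pi\sigma/2)}{\pi}.
$$
Put $v(y)=L^{-\alpha/2}U(Ly)$ and let $L\to\infty$. Then $v\to\max(-y,0)^{\alpha/2}$ locally
uniformly, $v\le C(1+|y|)^{\alpha/2}$, and
\begin{equation}
(p+v^2)\,v=-L^{-\alpha-\sigma}\cA v .
\label{veq}
\end{equation}
Let $I=[1/2,2]$ and $\theta=\max_Iv$, so that $\theta\to0$. For $y$ near 1, the points $y'\notin I$
contribute $T(y)+o(1)$ to $-\cA v(y)$, where
$$
T(y)=c_\sigma\int_0^\infty\frac{t^{\alpha/2}\,dt}{(y+t)^{1+\sigma}} .
$$
Fix a small $\epsilon$ and let $\zeta=2(y-1)^2/\epsilon^2$. Let $y_+$ maximize $v-\theta\zeta$ on
$I$, and let $y_-$ minimize $v+\theta\zeta$ on $I$. Then $|y_\pm-1|<\epsilon$ and
$v(y_-)\le v(1)\le v(y_+)$. The points $y'\in I$ contribute at most $C\theta/\epsilon^2$ to
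$-\cA v(y_+)$, and at least $-C\theta/\epsilon^2$ to $-\cA v(y_-)$. Using (\ref{veq}) at $y_\pm$,
and letting $L\to\infty$ and then $\epsilon\to0$, we obtain $L^{\alpha+\sigma}v(1)\to T(1)$. The
beta integral $T(1)$ is the coefficient in (\ref{tail}).

\medskip
{\it Part (ii).} Take $\br_\lambda=\hat x\by_\lambda$ with $\by_\lambda\to\by$, and $m=\hat m$. By
(\ref{short}), $P$ is the constant $p(y_1)$ and the limit is bounded. In view of
Lemma 3(a), it suffices to show that $H=1$. Recall that $m^3=\eta$. By (\ref{apriori}),
$f(\br_\lambda+\bz)\le C(\hat m+|\bz/\lambda|^{\alpha/2})$.

Let $\sigma<\alpha/2$. The shell $R\ell<|\bz|<\epsilon\lambda$ contributes at most
$C(R^{-\sigma}+\epsilon^{\alpha/2-\sigma})$ to the expression for $H$ in (\ref{limit}). By
Lemma 1(b), the region $|\bz|>\epsilon\lambda$ contributes
$$
\frac{2\kappa\sqrt\gamma\,\lambda^{-\sigma}}{\eta}
\int_{|\by'|>\epsilon}\frac{f_0(\by')}{|\by'|^{d+\sigma}}\,d\by'+o(1).
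$$
Letting $R\to\infty$ and $\epsilon\to0$, we get $H=1$ from (\ref{eta}).

Let $\sigma=\alpha/2$, and fix a large number $N$. The shell $R\ell<|\bz|<N\hat x$ contributes at
most $C(N)R^{-\sigma}$. The region $|\bz|>\lambda/N$ contributes at most $C(N)/\ln\lambda$. In
between, part (iii), (\ref{ramp}) and (\ref{lha}) give, for large $\lambda$,
$$
\left|\sqrt\gamma f(\br_\lambda+\bz)-\max(-z_1/\lambda,0)^\sigma\right|
\le\epsilon_N|\bz/\lambda|^\sigma,
$$
where $\epsilon_N\to0$ as $N\to\infty$. This region therefore contributes
$2\kappa\lambda^{-\sigma}\eta^{-1}[S+O(\epsilon_N)+o(1)]\ln(\lambda/\hat x)$. Since
$\ln(\lambda/\hat x)\simeq\frac13\ln\lambda$, equation (\ref{eta}) again gives $H=1$.

The limit is thus the positive root of (\ref{cubic}) for every convergent sequence
$\by_\lambda$. This is equivalent to locally uniform convergence in (\ref{main}). $\square$

\end{document}
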